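\documentclass[11pt]{amsart}

\numberwithin{equation}{section}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\qj}{\mathbf{j}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}

\title[A short proof of the rigidity of Bott manifolds]{A short proof of the strong cohomological rigidity of Bott manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short, self-contained proof of the theorem of Choi, Hwang and Jang that diffeomorphisms realize all graded isomorphisms between the integral cohomology rings of Bott manifolds. The diffeomorphisms are constructed by multiplying unit quaternions.
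\end{abstract}
\maketitle

\section{Introduction}
A \emph{Bott tower} is an iterated $\CP^1$-bundle
\begin{equation}\label{eq:tower}
	B_n \longrightarrow B_{n-1} \longrightarrow \cdots \longrightarrow B_1 \longrightarrow B_0 = \{\text{a point}\}
\end{equation}
in which $B_i = \mathbb{P}(\C \oplus \gamma^{\alpha_i})$ for some $\alpha_i \in H^2(B_{i-1})$. Here $\gamma^{u}$ stands for a complex line bundle with first Chern class $u$, and cohomology has integer coefficients. The top space $B_n$ is known as a \emph{Bott manifold}.

These manifolds were introduced by Grossberg and Karshon~\cite{GK}, and they are basic examples of toric manifolds. The smooth classification for $n=2$ goes back to Hirzebruch~\cite{Hirzebruch}. Masuda and Panov~\cite{MP} proved that the cohomology ring recognizes $(\CP^1)^n$ among Bott manifolds, and the \emph{cohomological rigidity problem} of~\cite{MP,MS} asks whether it determines every toric manifold up to diffeomorphism. A recent preprint of Fu, Gong, Ivanov and Li~\cite{FGIL} gives counterexamples in all complex dimensions at least four.

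For Bott manifolds the answer is positive, and one can even prescribe the action of the diffeomorphism on cohomology. This was shown for filtration-preserving isomorphisms~\cite{Ishida1}, for $\Q$-trivial and $\Z/2$-trivial Bott manifolds~\cite{CM,CMM}, and for $n \leq 4$~\cite{Choi,Ishida2}, before Choi, Hwang and Jang~\cite{CHJ} settled the general case. Our aim is to give a simpler proof of their theorem.

\begin{theorem}[Strong cohomological rigidity \cite{CHJ}]\label{thm:scr}
If $B_n$ and $B_n'$ are Bott manifolds, then every isomorphism of graded rings $\phi \colon H^\ast(B_n) \to H^\ast(B_n')$ equals $\Phi^\ast$ for some diffeomorphism $\Phi \colon B_n' \to B_n$.
\end{theorem}

The proof in~\cite{CHJ}, the only earlier one known to us, works upward from the bottom of the towers. It cuts them into levels and blocks by means of the classification of $\Q$-trivial Bott manifolds~\cite{CM}, and rearranges them until $\phi$ respects all but the last one or two stages. It then appeals to two realization theorems of Ishida~\cite{Ishida1,Ishida2}, the second of which rests on a case-by-case study of Hirzebruch surface bundles.

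We use none of these results, and remove one stage at a time from the top. Write both manifolds as quotients of $(S^3)^n$ by a torus. The key point, Lemma~\ref{lem:key}, is that after at most one modification of each tower, the \emph{last} sphere of the first product occurs as \emph{some} sphere of the second. Quaternion multiplication splits this sphere off, wherever it stands. What remains of the second tower is described by deleting a row and a column of its matrix, so induction applies; see Theorem~\ref{thm:main}.

The only facts we assume are the standard cohomology presentation and quotient construction of a Bott manifold. The tools in Sections~\ref{sec:prelim} and~\ref{sec:pairs} are proved in full, but they have the following sources. The two-sided action of a torus on the unit quaternions is familiar from the theory of biquotients (see, e.g., \cite{DeVito}). Ishida~\cite[Section~3]{Ishida2} combined a power map with multiplication in $SU(2)$ to construct a diffeomorphism of a Hirzebruch surface, and this is the prototype of our sliding operation. Lemma~\ref{lem:height} is essentially the description of vanishing pairs by Choi and Masuda~\cite[Section~2]{CM}, which was applied to isomorphisms in~\cite[Section~4]{CMM}. Lemma~\ref{lem:map} is a form of a special case of~\cite[Theorem~3.1]{Ishida1}, and Lemma~\ref{lem:twist} is the twisting operation of~\cite{CHJ}. What is new is the argument of Section~\ref{sec:proof}.

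\section{Preliminaries}\label{sec:prelim}
This section translates Bott towers into the language of torus actions on products of three-spheres.

\subsection{Notation}
Let $L$ be a free abelian group of rank $n$. A \emph{Bott system} on $L$ is a sequence $A = (x_i, \alpha_i)_{i=1}^n$ such that $x_1, \dots, x_n$ is a basis of $L$ and $\alpha_i \in F_{i-1}(A)$, where
\[
	F_k(A) := \Z x_1 + \dots + \Z x_k, \qquad F_0(A) := 0.
\]
The \emph{height} $\hgt_A(a)$ of $a \in L$ is the least $k$ with $a \in F_k(A)$. Put $z_i := 2x_i - \alpha_i$. Let $I(A)$ be the ideal of $\Sym L = \Z[x_1, \dots, x_n]$ generated by the \emph{relations}
\begin{equation}\label{eq:relation}
	x_i(x_i - \alpha_i) = \frac{z_i^2 - \alpha_i^2}{4}, \qquad i = 1, \dots, n,
\end{equation}
and let $R(A) := \Sym L / I(A)$. For a second Bott system $B$, the letters $y_i$, $\beta_i$, $w_i$ play the roles of $x_i$, $\alpha_i$, $z_i$.

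\begin{remark}\label{rmk:basis}
The ring $R(A)$ arises from $\Z$ by adjoining a root of a monic quadratic polynomial $n$ times in succession. Hence the squarefree monomials in the $x_i$ form a $\Z$-basis, and each intermediate ring embeds in $R(A)$. In particular, $R(A)$ is torsion free, and the ideal $I(A) \cap \Sym F_k(A)$ of $\Sym F_k(A)$ is generated by the first $k$ relations.
\end{remark}

\begin{definition}
For $a, b \in L$, we write $a \sim b$ if $a \equiv b \pmod{2L}$ and $a^2 = b^2$ in $R(A)$.
\end{definition}

Equivalently, $a = u+v$ and $b = u-v$ for some $u, v \in L$ with $uv = 0$ in $R(A)$. This is an equivalence relation, it is preserved under multiplication by integers, and it depends only on the ideal $I(A)$. By~\eqref{eq:relation}, we have $z_i \sim \alpha_i$.

\subsection{Three-spheres}
Let $T$ be the torus $\Hom(L, S^1)$, and write $t^u$ for the value of $t \in T$ at $u \in L$. A \emph{$T$-map} is a smooth $T$-equivariant map. Between $T$-manifolds, the symbol $\cong$ means equivariantly diffeomorphic, and products carry the diagonal action.

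For $a, b \in L$ with $a \equiv b \pmod{2L}$, let $S(a,b)$ be the sphere of unit quaternions $g = p + q\qj$, where $p, q \in \C$, with the action
\begin{equation}\label{eq:weights}
	t \cdot (p + q\qj) = t^{(a-b)/2}\, p + t^{(a+b)/2}\, q\qj.
\end{equation}
Given $t$, choose a homomorphism $\theta \colon L \to \mathbb{R}$ with $t^u = e^{2\qi\theta(u)}$ for all $u$. Since $\qj\lambda = \bar\lambda\qj$ for $\lambda \in \C$, the action can also be written as
\begin{equation}\label{eq:twosided}
	t \cdot g = e^{\qi\theta(a)}\, g\, e^{-\qi\theta(b)}.
\end{equation}

\begin{lemma}\label{lem:sphere}
Let $a, b, c \in L$ be congruent modulo $2L$.
\begin{enumerate}
	\item\label{it:sym} Up to $\cong$, the sphere $S(a,b)$ does not depend on the order or on the signs of $a$ and $b$.
	\item\label{it:mult} Quaternion multiplication is a $T$-map $S(a,b) \times S(b,c) \to S(a,c)$.
	\item\label{it:power} For $u, v \in L$ and integers $k, l \geq 1$, there is a $T$-map
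	\[
		S(u+v,\, u-v) \to S(ku+lv,\, ku-lv).
	\]
	In particular, there is a $T$-map $S(a,b) \to S(ka,kb)$ for every integer $k \neq 0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\eqref{eq:twosided}, the maps $g \mapsto g^{-1}$ and $g \mapsto \qj g$ identify $S(a,b)$ with $S(b,a)$ and with $S(-a,b)$. This gives~(\ref{it:sym}), and (\ref{it:mult}) also follows from~\eqref{eq:twosided}. For~(\ref{it:power}), the map
\[
	p + q\qj \longmapsto \frac{p^l + q^k\qj}{|p^l + q^k\qj|}
\]
is equivariant by~\eqref{eq:weights}. The last claim is the case $k = l$, combined with~(\ref{it:sym}) for negative $k$.
\end{proof}

\begin{lemma}[Sliding]\label{lem:slide}
Let $a, b, c \in L$ be congruent modulo $2L$. If a $T$-manifold $X$ admits a $T$-map $h \colon X \to S(b,c)$, then
\[
	X \times S(a,b) \cong X \times S(a,c).
\]
\end{lemma}
\begin{proof}
The map $(\xi, g) \mapsto (\xi, g\,h(\xi))$ is a $T$-map by Lemma~\ref{lem:sphere}(\ref{it:mult}), and its inverse is $(\xi, g) \mapsto (\xi, g\,h(\xi)^{-1})$.
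\end{proof}

\subsection{Bott manifolds as quotients}\label{sec:quotient}
To a Bott system $A$ we attach the $T$-manifolds
\[
	X_k(A) := \prod_{i=1}^k S(z_i, \alpha_i), \qquad X(A) := X_n(A).
\]
By~\eqref{eq:weights}, the weights of $T$ on the $i$th factor are $x_i - \alpha_i$ and $x_i$. If $t$ fixes a point of $X(A)$, then $t^{x_1} = 1$, $t^{x_2} = 1$, and so on in turn, so the action is free. For $u \in L$, let $\gamma_A^u$ be the line bundle $(X(A) \times \C)/T$ over $X(A)/T$, where $t$ acts on $\C$ by $t^{-u}$.

A tower~\eqref{eq:tower} determines a Bott system $A = (x_i, \alpha_i)$ on $L = H^2(B_n)$, in which $x_i$ is the pullback of the first Chern class of the tautological line bundle over $B_i$. We need two standard facts, for which see \cite[Section~2]{CMM} or \cite[Section~2]{Ishida2}.
\begin{enumerate}
	\item[(a)] The natural map $\Sym L \to H^\ast(B_n)$ is onto, with kernel $I(A)$.
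	\item[(b)] There is a diffeomorphism between $X(A)/T$ and $B_n$ under which $c_1(\gamma_A^u) = u$ for all $u \in L$.
\end{enumerate}
The first is the projective bundle formula. The second follows by induction on $n$. Indeed, the quotient of $X(A)$ by the subtorus $\{t^{x_n} = 1\}$ is the unit sphere bundle of $\gamma^{\alpha_n} \oplus \C$ over $B_{n-1}$. The complementary circle $\{t^{x_1} = \dots = t^{x_{n-1}} = 1\}$ acts on this bundle by scalars, so the full quotient is $B_n$ and $\gamma_A^{x_n}$ is the tautological bundle.

\section{Vanishing pairs}\label{sec:pairs}
Here we describe the pairs $u, v \in L$ with $uv = 0$ and show that each of them gives a $T$-map to a three-sphere. One Bott system $A$ is fixed and dropped from the notation. Products of elements of $L$ are taken in $R(A)$ unless stated otherwise.

\begin{lemma}\label{lem:height}
Let $a, b, u, v \in L$.
\begin{enumerate}
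	\item\label{it:top} If $a \sim b$ and $\hgt(b) < \hgt(a) = m$, then $a = kz_m$ and $b \sim k\alpha_m$ for some integer $k \neq 0$.
	\item\label{it:prim} If $u$ and $v$ are primitive and $uv = 0$, then $\hgt(u+v) \neq \hgt(u-v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose that $uv = 0$, where $u = kx_m + u'$ and $v = lx_m + v'$ with $u', v' \in F_{m-1}$. Then
\[
	0 = uv = (kl\alpha_m + lu' + kv')\,x_m + u'v'.
\]
The expression in parentheses vanishes by Remark~\ref{rmk:basis}, which means that
\begin{equation}\label{eq:pair}
	lu + kv = kl\,z_m.
\end{equation}

For~(\ref{it:top}), take $u = (a+b)/2$ and $v = (a-b)/2$. Then $k = l \neq 0$, so \eqref{eq:pair} gives $a = kz_m$. Hence $b \sim kz_m \sim k\alpha_m$.

For~(\ref{it:prim}), let $m$ be the larger of the heights of $u$ and $v$. One of $k$ and $l$ is nonzero, and then so is the other by~\eqref{eq:pair}. The same equation shows that $lu$ is divisible by $k$ and $kv$ is divisible by $l$. As $u$ and $v$ are primitive, $l = \pm k$. Thus exactly one of $u+v$ and $u-v$ has height $m$.
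\end{proof}

\begin{lemma}\label{lem:map}
If $a, b \in F_m$ and $a \sim b$, then there is a $T$-map $X_m \to S(a,b)$.
\end{lemma}
\begin{proof}
We use induction on $m$. Write $a = u+v$ and $b = u-v$ with $u, v \in F_m$ and $uv = 0$. If $u = 0$ or $v = 0$, then $S(a,b)$ has a fixed point by~\eqref{eq:weights}, and a constant map will do. This covers $m = 0$.

Otherwise $u$ and $v$ are positive multiples of primitive elements of $F_m$, whose product is again zero because $R(A)$ is torsion free. By Lemma~\ref{lem:sphere}(\ref{it:power}), we may therefore assume that $u$ and $v$ are primitive. By Lemmas~\ref{lem:height}(\ref{it:prim}) and~\ref{lem:sphere}(\ref{it:sym}), we may then assume that $\hgt(b) < \hgt(a)$.

If $\hgt(a) < m$, the induction hypothesis applies. If $\hgt(a) = m$, then $a = kz_m$ and $k\alpha_m \sim b$ by Lemma~\ref{lem:height}(\ref{it:top}). Lemma~\ref{lem:sphere}(\ref{it:power}) and the induction hypothesis give $T$-maps
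\[
	S(z_m, \alpha_m) \to S(a, k\alpha_m) \quad \text{and} \quad X_{m-1} \to S(k\alpha_m, b),
\]
and their quaternion product is a $T$-map $X_m \to S(a,b)$.
\end{proof}

\begin{lemma}[Twisting]\label{lem:twist}
Let $b \in F_{m-1}$ satisfy $b \sim \alpha_m$. Replace the pair $(x_m, \alpha_m)$ by $(x_m + (b - \alpha_m)/2,\ b)$, and keep all other $x_i$ and $\alpha_i$ as elements of $L$. The result is a Bott system $A^\ast$ with the same subgroups $F_k$ and the same elements $z_i$, and
\[
	I(A^\ast) = I(A), \qquad X(A^\ast) \cong X(A).
\]
\end{lemma}
\begin{proof}
Since $x_m$ changes by an element of $F_{m-1}$, we obtain a Bott system with the same $F_k$, and $z_m$ is visibly unchanged. By~\eqref{eq:relation}, the $m$th relation changes by the polynomial $(\alpha_m^2 - b^2)/4$. This lies in $I(A) \cap \Sym F_{m-1}$, hence in the ideal generated by the first $m-1$ relations by Remark~\ref{rmk:basis}. So $I(A^\ast) = I(A)$. Finally, Lemma~\ref{lem:map} provides a $T$-map $X_{m-1} \to S(\alpha_m, b)$, so Lemma~\ref{lem:slide} lets us replace the factor $S(z_m, \alpha_m)$ of $X(A)$ by $S(z_m, b)$.
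\end{proof}

\section{Proof}\label{sec:proof}
We now compare two Bott systems with the same ideal. The main step is to locate the class $z_n$ of the first system inside the second.

\begin{lemma}\label{lem:key}
Let $A$ and $B$ be Bott systems on $L$ with $I(A) = I(B)$, where $n \geq 1$. Put $K := F_{n-1}(A)$ and $z := z_n$.
\begin{enumerate}
	\item\label{it:shape} For every $i$, one of $w_i$ and $\beta_i$ lies in $K$, and the other lies in $K \cup \Z z$.
	\item\label{it:find} After twisting $B$ at most once, there is an index $m$ such that $w_m = \pm z$ or $\beta_m = z$.
\end{enumerate}
\end{lemma}
\begin{proof}
The elements $y_i$ and $y_i - \beta_i$ are primitive and have product zero. Their sum $w_i$ and their difference $\beta_i$ thus have different $A$-heights, by Lemma~\ref{lem:height}(\ref{it:prim}). The lower one lies in $K$. If the higher one does not, it is an integer multiple of $z$ by Lemma~\ref{lem:height}(\ref{it:top}). This proves~(\ref{it:shape}).

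For~(\ref{it:find}), consider the elements $b \in K$ with $b \sim z$; one of them is $\alpha_n$. Choose such a $b$ with $\hgt_B(b)$ as small as possible. The elements $(z+b)/2$ and $(z-b)/2$ have product zero, and they are primitive because their $x_n$-coefficients equal $1$. By Lemma~\ref{lem:height}(\ref{it:prim}), now applied to $B$, the heights $\hgt_B(z)$ and $\hgt_B(b)$ differ. Let $m$ be the larger one.

\medskip
\noindent\textsf{\textbf{Case 1}: $\hgt_B(z) = m$.}

Lemma~\ref{lem:height}(\ref{it:top}) gives $z = kw_m$ with $k \in \Z$. Since $z \notin K$, we have $w_m \notin K$, so $w_m \in \Z z$ by~(\ref{it:shape}). Hence $w_m = \pm z$.

\medskip
\noindent\textsf{\textbf{Case 2}: $\hgt_B(b) = m$.}

Now $z \in F_{m-1}(B)$, and Lemma~\ref{lem:height}(\ref{it:top}) gives $z \sim k\beta_m$ with $k \in \Z$. As $\hgt_B(k\beta_m) < m$, the choice of $b$ forces $k\beta_m \notin K$. By~(\ref{it:shape}), we have $\beta_m = cz$ for an integer $c$, and therefore
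\[
	z \sim kcz.
\]
We claim that $z \sim cz$. The congruence $z \equiv cz \pmod{2L}$ is clear for odd $c$, while for even $c$ we have $z \equiv kcz \equiv 0 \equiv cz$. Moreover, $(k^2c^2 - 1)z^2 = 0$ in the torsion-free ring $R(A)$. So $c = \pm 1$ or $z^2 = 0$, and either way $z^2 = c^2z^2$. Thus $z \sim \beta_m$, and Lemma~\ref{lem:twist} allows us to replace $\beta_m$ by $z$.
\end{proof}

\begin{theorem}\label{thm:main}
If $A$ and $B$ are Bott systems on $L$ with $I(A) = I(B)$, then $X(A) \cong X(B)$.
\end{theorem}
\begin{proof}
We argue by induction on the rank $n$ of $L$, the case $n = 0$ being trivial. Let $K$ and $z$ be as in Lemma~\ref{lem:key}. Twisting affects neither the hypothesis nor the conclusion. By Lemma~\ref{lem:key}(\ref{it:find}), and by Lemma~\ref{lem:key}(\ref{it:shape}) for the twisted system, we may thus assume that
\[
	\{w_m, \beta_m\} = \{\epsilon z, \epsilon b\}
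\]
for an index $m$, a sign $\epsilon$ and an element $b \in K$. Then $b \sim z \sim \alpha_n$. After twisting $A$, which leaves $K$ and $z$ unchanged, we may also assume that $\alpha_n = b$. It follows that
\begin{equation}\label{eq:common}
	y_m = \frac{w_m + \beta_m}{2} = \epsilon\,\frac{z + \alpha_n}{2} = \epsilon x_n.
\end{equation}

Let $\pi \colon L = K \oplus \Z x_n \to K$ be the projection. Its kernel is $\Z y_m$ by~\eqref{eq:common}, so both
\[
	A' := (x_i, \alpha_i)_{i \neq n} \quad \text{and} \quad B' := (\pi y_i, \pi\beta_i)_{i \neq m}
\]
are Bott systems on $K$. The induced surjection $\pi \colon \Sym L \to \Sym K$ kills the $n$th relation of $A$ and the $m$th relation of $B$, and it sends the other relations to those of $A'$ and $B'$. Hence
\[
	I(A') = \pi(I(A)) = \pi(I(B)) = I(B').
\]
By induction, $X(A') \cong X(B')$ as $\Hom(K, S^1)$-manifolds, and so also as $T$-manifolds, with $T$ acting through the restriction $T \to \Hom(K, S^1)$.

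Put $S := S(z, \pi z)$. Since $\pi z = -\alpha_n$, Lemma~\ref{lem:sphere}(\ref{it:sym}) identifies $S$ with the $n$th factor of $X(A)$ and with the $m$th factor of $X(B)$. We claim that
\begin{equation}\label{eq:split}
	S \times S(w_i, \beta_i) \cong S \times S(\pi w_i, \pi\beta_i) \qquad \text{for all } i \neq m.
\end{equation}
If $w_i, \beta_i \in K$, the two sides are equal. Otherwise, Lemma~\ref{lem:key}(\ref{it:shape}) shows that $\{w_i, \beta_i\} = \{a, kz\}$ with $a \in K$ and an integer $k \neq 0$. Lemma~\ref{lem:sphere}(\ref{it:power}) provides a $T$-map $S \to S(kz, k\pi z)$, so Lemma~\ref{lem:slide} gives $S \times S(a, kz) \cong S \times S(a, k\pi z)$. As $\pi a = a$ and the order of the entries is irrelevant, this is~\eqref{eq:split}.

Applying~\eqref{eq:split} to the factors $i \neq m$ one after another, we conclude that
\[
	X(B) \cong S \times X(B') \cong S \times X(A') \cong X(A). \qedhere
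\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scr}]
Let $L = H^2(B_n)$ and let $A$ be the Bott system of $B_n$. Transport the Bott system of $B_n'$ to $L$ by $\phi^{-1}$ and call it $B$. By fact~(a) of Section~\ref{sec:quotient}, the ideal $I(A)$ is the kernel of $\Sym L \to H^\ast(B_n)$, and $I(B)$ is the kernel of the composite of this map with $\phi$. Thus $I(A) = I(B)$, and Theorem~\ref{thm:main} yields an equivariant diffeomorphism $X(B) \to X(A)$. By fact~(b), it descends to a diffeomorphism
\[
	\Phi \colon B_n' = X(B)/T \longrightarrow X(A)/T = B_n.
\]
By equivariance, $\Phi^\ast\gamma_A^u$ is isomorphic to $\gamma_B^u$ for every $u \in L$. Taking first Chern classes gives $\Phi^\ast(u) = \phi(u)$. Since $L$ generates the ring $H^\ast(B_n)$, we have $\Phi^\ast = \phi$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Choi}
Suyoung Choi, \emph{Classification of Bott manifolds up to dimension 8}, Proc. Edinb. Math. Soc. (2) \textbf{58} (2015), no.~3, 653--659.

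\bibitem{CHJ}
Suyoung Choi, Taekgyu Hwang, and Hyeontae Jang, \emph{Strong cohomological rigidity of Bott manifolds}, Adv. Math. \textbf{473} (2025), 110305. We refer to the version arXiv:2202.10920.

\bibitem{CM}
Suyoung Choi and Mikiya Masuda, \emph{Classification of $\Q$-trivial Bott manifolds}, J. Symplectic Geom. \textbf{10} (2012), no.~3, 447--461.

\bibitem{CMM}
Suyoung Choi, Mikiya Masuda, and Satoshi Murai, \emph{Invariance of Pontrjagin classes for Bott manifolds}, Algebr. Geom. Topol. \textbf{15} (2015), no.~2, 965--986.

\bibitem{DeVito}
Jason DeVito, \emph{The classification of compact simply connected biquotients in dimension 4 and 5}, arXiv:1304.1770, 2013.

\bibitem{FGIL}
Xin Fu, Tao Gong, Sergei~O. Ivanov, and Yingxin Li, \emph{Cohomological non-rigidity of toric manifolds}, arXiv:2609.39707, 2026.

\bibitem{GK}
Michael Grossberg and Yael Karshon, \emph{Bott towers, complete integrability, and the extended character of representations}, Duke Math. J. \textbf{76} (1994), no.~1, 23--58.

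\bibitem{Hirzebruch}
Friedrich Hirzebruch, \emph{\"Uber eine Klasse von einfachzusammenh\"angenden komplexen Mannigfaltigkeiten}, Math. Ann. \textbf{124} (1951), 77--86.

\bibitem{Ishida1}
Hiroaki Ishida, \emph{Filtered cohomological rigidity of Bott towers}, Osaka J. Math. \textbf{49} (2012), no.~2, 515--522.

\bibitem{Ishida2}
Hiroaki Ishida, \emph{Strong cohomological rigidity of Hirzebruch surface bundles in Bott towers}, arXiv:2111.07299, 2021.

\bibitem{MP}
Mikiya Masuda and Taras~E. Panov, \emph{Semi-free circle actions, Bott towers, and quasitoric manifolds}, Mat. Sb. \textbf{199} (2008), no.~8, 95--122.

\bibitem{MS}
Mikiya Masuda and Dong~Youp Suh, \emph{Classification problems of toric manifolds via topology}, Toric topology, Contemp. Math., vol. 460, Amer. Math. Soc., Providence, RI, 2008, pp.~273--286.

\end{thebibliography}
\end{document}
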